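\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the exponential decay of the characteristic
function of the quicksort distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zacharovas showed by complex analysis that the characteristic function of
the quicksort distribution decays exponentially, so that its density is
analytic in a strip. We deduce this theorem in a few lines from the
fixed-point equation and the Cauchy--Schwarz inequality. The argument also
gives an explicit rate of decay.
\end{abstract}

\section{Introduction}

Write $X_n$ for the number of comparisons that Quicksort makes on a uniformly
random permutation of $n$ keys. By the theorem of \citet{regnier} and
\citet{rosler}, the variables $(X_n-\mathbb{E}X_n)/n$ converge in
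distribution to a random variable $Y$. This note is about the size, for large
$|t|$, of
\[
f(t)=\mathbb{E}e^{itY}.
\]

The existence of a density for $Y$ is due to \citet{tan}. Starting from a van
der Corput estimate and improving the exponent step by step,
\citet{filljanson} obtained $f(t)=O(|t|^{-p})$ for every $p>0$, and hence the
smoothness of the density. \citet{leckey} proved smoothness for a broad class
of related limit laws. Exponential decay was established by
\citet{zacharovas}, to whom the next two statements belong.

\begin{thm}\label{main}
For some $\eta>0$ we have $f(t)=O(e^{-\eta|t|})$ as $|t|\to\infty$.
\end{thm}

\begin{cor}\label{analytic}
With $\eta$ as in Theorem~\ref{main}, the variable $Y$ has a bounded density
which is the restriction of a function analytic in the strip $|\Im s|<\eta$.
\end{cor}

The proof of \citet{zacharovas} is the only earlier one known to us. It
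derives a shift-differential equation for the Laplace transform of
$f(t)e^{2it\log t}$, bounds all derivatives of the transform, continues it
across the imaginary axis, estimates it on vertical lines, and moves the
contour in the inversion integral.

Our proof works directly with $|f|$ on the real line. We show that
$e^{\eta t}|f(t)|$ is at most the average of its own square over $[0,t]$.
Once this average is below $1$, the function can never return to $1$. No
previous decay estimate, density or moment of $Y$ is needed. If one does use
two known moments, the same argument gives $\eta=1/16$
(Corollary~\ref{explicit}).

Some of the ingredients have been used before. Inequality~\eqref{conv} below
drives the iteration of \citet{filljanson}. A strict inequality coming from
non-degeneracy is also the source of $\eta$ in \citet[Lemma~6]{zacharovas}.
Passing an exponential weight through a bilinear equation for a Fourier
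transform, with small frequencies treated separately, is a familiar device in
kinetic theory; see \citet{matthes} and \citet{desvillettes}.

\section{Proofs}

The only fact about Quicksort needed for Theorem~\ref{main} is the
fixed-point equation of \citet{rosler}:
\begin{equation}\label{fix}
Y\overset{d}{=}UY'+(1-U)Y''+g(U).
\end{equation}
Here $U,Y',Y''$ are independent, $U$ is uniform on $(0,1)$, both $Y'$ and
$Y''$ have the law of $Y$, and $g(x)=1+2x\log x+2(1-x)\log(1-x)$.
Conditioning on $U$ gives
\[
f(t)=\int_0^1 f(tx)\,f\bigl(t(1-x)\bigr)\,e^{itg(x)}\,dx,
\]
and therefore
\begin{equation}\label{conv}
t\,|f(t)|\leqslant\int_0^t|f(y)|\,|f(t-y)|\,dy\qquad(t>0).
\end{equation}
As for any characteristic function, $|f|$ is continuous, even and at most
$1$.

\begin{lem}\label{key}
Suppose that $T>0$ and $\eta>0$ satisfy
\begin{equation}\label{start}
e^{2\eta T}\int_0^T|f(y)|^2\,dy<T.
\end{equation}
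Then $|f(t)|<e^{-\eta|t|}$ whenever $|t|\geqslant T$.
\end{lem}

\begin{proof}
Put $h(t)=e^{\eta t}|f(t)|$. Multiplying \eqref{conv} by
$e^{\eta t}=e^{\eta y}e^{\eta(t-y)}$ and applying the Cauchy--Schwarz
inequality, we get
\[
t\,h(t)\leqslant\int_0^t h(y)\,h(t-y)\,dy\leqslant\int_0^t h(y)^2\,dy
\qquad(t>0).
\]
If the lemma fails, then by continuity there is a smallest $t\geqslant T$
with $h(t)\geqslant1$. Using \eqref{start} on $[0,T]$ and $h<1$ on $[T,t)$,
we reach the contradiction
\[
t\leqslant t\,h(t)\leqslant\int_0^T h(y)^2\,dy+\int_T^t h(y)^2\,dy
<T+(t-T)=t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The variable $Y$ is not constant, since otherwise \eqref{fix} would force
$g(U)=0$ almost surely. Hence $|f|^2$, the characteristic function of
$Y'-Y''$, is not identically $1$, and so $\int_0^T|f(y)|^2\,dy<T$ for some
$T>0$. Then \eqref{start} holds for all small enough $\eta>0$, and
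Lemma~\ref{key} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{analytic}]
This is the usual deduction, as in \citet{zacharovas}. Since $f$ is
integrable, Fourier inversion gives $Y$ the bounded density
\[
p(s)=\frac1{2\pi}\int_{-\infty}^{\infty}f(t)e^{-ist}\,dt .
\]
For complex $s$ with $|\Im s|\leqslant\eta'<\eta$ the integrand is
$O(e^{-(\eta-\eta')|t|})$ uniformly in $s$. The integral thus converges
locally uniformly in the strip $|\Im s|<\eta$ and is analytic there.
\end{proof}

Condition \eqref{start} involves $f$ only on a bounded interval, so it can be
checked for specific $T$ and $\eta$ from the first few moments of $Y$. We
quote the values
\[
\mathbb{E}Y=0,\qquad
\mathbb{E}Y^2=7-\tfrac23\pi^2=0.4202\ldots,\qquad
\mathbb{E}Y^4=0.7379\ldots
\]
from \citet{rosler} and \citet{cramer}; for the last one see also
\citet[Section~2]{devroye}.

\begin{cor}\label{explicit}
We have $|f(t)|<e^{-|t|/16}$ for all $|t|\geqslant1$. In particular,
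Theorem~\ref{main} and Corollary~\ref{analytic} hold with $\eta=1/16$.
\end{cor}

\begin{proof}
The difference $D=Y'-Y''$ satisfies
\[
\mathbb{E}D^2=2\,\mathbb{E}Y^2>0.84,\qquad
\mathbb{E}D^4=2\,\mathbb{E}Y^4+6(\mathbb{E}Y^2)^2<2.6 .
\]
Since $|f(y)|^2=\mathbb{E}\cos(yD)$ and $\cos x\leqslant1-x^2/2+x^4/24$ for
all real $x$,
\[
\int_0^1|f(y)|^2\,dy\leqslant1-\frac{0.84}{6}+\frac{2.6}{120}
<0.882<e^{-1/8}.
\]
This is \eqref{start} with $T=1$ and $\eta=1/16$.
\end{proof}

\end{document}
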